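\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\sep}{\mathrel{|}}
\newcommand{\up}{{\uparrow}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\GF}{\mathsf{GF}\,}
\newcommand{\FG}{\mathsf{FG}\,}

\title{Regular Separability in B\"uchi VASS\\ with Presburger Acceptance Conditions}
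\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\omega$-regular separability for B\"uchi VASS whose acceptance may depend on the counters: a run also has to satisfy a monotone $\omega$-regular condition over Presburger predicates. So far, decidability was known for acceptance by control states. We classify all non-empty conditions of this kind. Separability is $\EXPSPACE$-complete, Ackermann-complete, or undecidable, and it is decidable exactly when emptiness is. The decidable cases include repeated reachability of any number of semilinear sets, and hence weak fairness. Such languages can be non-empty without containing an ultimately periodic word. We nevertheless reduce the problem to separability over finite words, by showing that the pieces of two suitable finite runs can be rearranged, in one common order, into two accepting infinite runs.
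\end{abstract}

\section{Introduction}

A language $R$ \emph{separates} $L_1$ from $L_2$ if it includes $L_1$ and has no word in common with $L_2$. When $R$ is regular, it is a finite-state explanation of why two systems share no behaviour. Over finite words, such an explanation certifies a safety property, and over infinite words a liveness property. The \emph{regular separability problem} asks whether one exists.

For vector addition systems with states (VASS), two lines of work mark the state of the art. Over infinite words, Baumann, Meyer, and Zetzsche~\cite{BMZ23} proved the problem decidable for B\"uchi VASS, which accept by visiting a final state infinitely often. With Keskin, they later proved it $\EXPSPACE$-complete~\cite{BKMZ24}. Over finite words, Keskin and Meyer~\cite{KM24} proved it Ackermann-complete for reachability languages. In the first setting, acceptance never inspects the counters, and in the second it inspects them once. Liveness arguments, however, often rest on assumptions that inspect them again and again. Examples are that each buffer is emptied infinitely often, and \emph{weak fairness}, which asks that every transition be taken or disabled infinitely often.

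\paragraph{Regular separability with Presburger acceptance}
We equip a B\"uchi VASS with Presburger-definable sets of configurations, called \emph{targets}. The \emph{trace} of a run lists, for each moment, the targets that the run is in. An accepting run now needs to have its trace in an $\omega$-regular \emph{condition} $C$. We take $C$ to be \emph{monotone}, meaning that additional visits to targets do no harm. Every $\omega$-regular requirement can be written in this way, because the complement of a target is again a target. B\"uchi VASS are the case in which $C$ contains all traces.

Our main result determines, for every monotone $C$, whether regular separability is decidable and what its complexity is. The dividing line is a property of $C$ that we call \emph{sparseness}. For sparse conditions, separability is decidable and separators are computable. They include all positive Boolean combinations of ``visit this target'' and ``visit this target infinitely often'', so we obtain a common generalization of the decidability results in~\cite{BMZ23} and~\cite{KM24}. For all other monotone conditions, already emptiness is undecidable.

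\paragraph{New phenomena and key ingredients}
An accepting run of a B\"uchi VASS contains a cycle that can be repeated forever. This fails as soon as two targets have to be visited infinitely often, because the trips between the targets may have to grow without bound (Example~\ref{ex:aperiodic}). We therefore need a different finite description of accepting behaviour.

We use finite runs that go through all targets in a number of rounds that is linear in the dimension, with counters that do not decrease from round to round. The \emph{replay lemma} rearranges the segments of such a run into an accepting infinite run. Its proof is a dimension argument. The lemma only speaks about vectors, so it applies to two VASS at once and rearranges both runs in the same order. If a finite automaton confuses the two finite runs segment by segment, it also confuses the two infinite runs. This leads to a reduction to separability over finite words, where we use the theorem of Keskin and Meyer as a black box.

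\paragraph{Related work}
Before~\cite{KM24}, regular separability over finite words had been solved for Parikh automata~\cite{CCLP17}, for coverability languages~\cite{CLMMKS18}, and for VASS against several subclasses~\cite{CZ20}. Acceptance of infinite words by markings goes back to Valk~\cite{Valk83}. The closest earlier work on such conditions concerns emptiness. Jan\v{c}ar~\cite{Jancar90} decided the existence of Petri net runs that meet several recurrence requirements, and in particular of weakly fair runs. Carstensen~\cite{Carstensen87} and Howell, Rosier, and Yen~\cite{HRY91} showed other notions of fairness to be undecidable. Our undecidability proof uses the standard idea from this area of letting the acceptance condition punish wrong zero tests.

Describing a language of infinite words by finite words with marked cut points is an idea of Calbrix, Nivat, and Podelski~\cite{CNP93}, who encode $uv^\omega$ as $u\$v$. Our witness languages have more cut points and do not stand for periodic words. The patterns in Section~\ref{sec:sparse} are a variant of the languages of dot-depth $1/2$, see~\cite{PW97}. We know of no published separability result for VASS over infinite words in which acceptance depends on the counters.

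\section{Preliminaries}

\paragraph{B\"uchi VASS}
A \emph{B\"uchi VASS} of dimension $d$ over $\Sigma$ is a tuple $\cV=(Q,q_0,T,F)$. Here $Q$ is a finite set of states, $q_0\in Q$ is initial, $F\subseteq Q$ is the set of final states, and $T\subseteq Q\times\Sigma^*\times\Z^d\times Q$ is a finite set of transitions. Numbers are written in binary. The \emph{configurations} are the pairs in $Q\times\N^d$, and $(q_0,\bzero)$ is the initial one. A transition $(q,w,\delta,q')$ leads from $(q,\bx)$ to $(q',\bx+\delta)$ and reads $w$, provided that $\bx+\delta\ge\bzero$. A \emph{run} is a finite or infinite sequence of such steps, and its \emph{label} is the word it reads. We put $(q,\bx)+\by:=(q,\bx+\by)$. Adding a vector $\by\in\N^d$ to all configurations of a run yields a run with the same label.

\paragraph{Targets and Conditions}
For a finite set $P\subseteq\N^d$, let $P^*$ be the set of finite sums of elements of $P$. A \emph{linear target} is a set $Q'\times(\bb+P^*)$ with $Q'\subseteq Q$, a \emph{base} $\bb\in\N^d$, and \emph{periods} $P$. A \emph{target} is a finite union of linear targets, and is given in this form. The targets are exactly the Presburger-definable sets of configurations~\cite{GS66}, and a formula can be converted into this form in elementary time.

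Fix $k\in\N$. Let $\Gamma$ be the alphabet of subsets of $[1,k]$, with $\bot:=\emptyset$ and $\top:=[1,k]$. For words $\alpha,\beta$ over $\Gamma$ of the same finite or infinite length, $\alpha\le\beta$ means letterwise inclusion. We write $\up X$ for the upward closure of a set $X$ of words. A \emph{condition} is an $\omega$-regular language $C\subseteq\Gamma^\omega$. It is \emph{monotone} if $C=\up C$.

A \emph{$C$-VASS} is a B\"uchi VASS $\cV$ together with targets $S_1,\dots,S_k$. The \emph{trace} of a run through the configurations $c_0,c_1,\dots$ is the word $\alpha_0\alpha_1\cdots$ with $\alpha_i=\{a\mid c_i\in S_a\}$. The language $L(\cV)$ consists of the infinite words that label a run that starts in the initial configuration, visits $F$ infinitely often, and has its trace in $C$.

\paragraph{Regular Languages}
We say \emph{regular} also for $\omega$-regular. The following facts are classical, see~\cite{PP04}. Regular languages are effectively closed under Boolean operations, and every non-empty regular $R\subseteq\Sigma^\omega$ contains an \emph{ultimately periodic} word $uv^\omega$. Sentences of monadic second-order logic (MSO) can be translated into B\"uchi automata in primitive recursive time. From a B\"uchi automaton for $R$, one can compute a morphism $g$ from $\Sigma^*$ to a finite monoid that \emph{saturates} $R$. This means that if $x_0x_1\cdots$ and $y_0y_1\cdots$ are infinite words with $x_i,y_i\in\Sigma^*$ and $g(x_i)=g(y_i)$ for all $i$, then both or neither belong to $R$.

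\paragraph{Reachability Languages}
A \emph{reachability language} is the set of labels of the finite runs of a VASS from the initial configuration to a given configuration. \emph{Ackermannian time} refers to the class $\mathbf{F}_\omega$ of~\cite{Schmitz16}. Its time bounds absorb primitive recursive pre- and postprocessing, and hardness is meant under primitive recursive reductions.

\begin{theorem}[Keskin and Meyer {\cite[Theorem 3.1]{KM24}}]\label{thm:km}
Given two reachability languages, one can decide in Ackermannian time whether a regular language separates them. If so, a separator can be computed within the same bound.
\end{theorem}

\section{Problem, Main Result, and Proof Outline}\label{sec:outline}

We write $L_1\sep L_2$ if some regular language separates $L_1$ from $L_2$. For a fixed condition $C$, the \emph{regular separability problem for $C$-VASS} takes two $C$-VASS $\cV_1,\cV_2$ and asks whether $L(\cV_1)\sep L(\cV_2)$. Emptiness is a special case, since $L\sep L$ holds if and only if $L=\emptyset$.

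The status of the problem depends on how many visits to targets $C$ can insist on. The \emph{weight} of a word in $\Gamma^*$ is its number of letters other than $\bot$.

\begin{definition}
A condition $C$ is \emph{$N$-sparse} if for all $u\in\Gamma^*$ and $v\in\Gamma^+$ with $uv^\omega\in C$, there are $u'\le u$ and $v'\le v$, each of weight at most $N$, with $u'(v')^\omega\in C$. It is \emph{sparse} if it is $N$-sparse for some $N$. It is \emph{clopen} if $C=U\Gamma^\omega$ for some $\ell\in\N$ and $U\subseteq\Gamma^\ell$.
\end{definition}

Clopen conditions are sparse, because it suffices to keep the first $\ell$ letters of $u$ and of $v$. In temporal logic notation, every positive Boolean combination of formulas $\mathsf{F}\,a$ and $\GF a$ is sparse: for each $a\in[1,k]$, keep one occurrence in $u$ and one in $v$, if present. The conditions $\mathsf{G}\,a$, $\FG a$, and $a\,\mathsf{U}\,b$ are monotone but not sparse.

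\begin{theorem}\label{thm:main}
Let $C$ be a non-empty monotone condition. Regular separability for $C$-VASS is
\begin{enumerate}
\item[(i)] $\EXPSPACE$-complete if $C$ is clopen,
\item[(ii)] decidable and Ackermann-complete if $C$ is sparse but not clopen, and
\item[(iii)] undecidable if $C$ is not sparse. In this case, even emptiness in dimension two is undecidable.
\end{enumerate}
For sparse $C$, a separator can be computed in Ackermannian time whenever one exists.
\end{theorem}

In particular, separability is decidable if and only if emptiness is. Case~(i) is an easy consequence of~\cite{BKMZ24} and is listed for completeness. The main work is the upper bound in~(ii). Its proof also covers a number of targets that grows with the input.

\begin{corollary}\label{cor:fair}
Regular separability is decidable for VASS that accept by visiting each of finitely many given targets infinitely often. In particular, it is decidable for the languages of weakly fair runs.
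\end{corollary}

The proof of Theorem~\ref{thm:main} has four steps.

\paragraph{Step 1: Recurrence VASS}
We first bring sparse conditions into a normal form. A \emph{recurrence VASS} is a VASS with a non-empty list of linear targets. It accepts the infinite labels of those runs from the initial configuration that visit every target infinitely often. It needs no final states, as $F\times\N^d$ is a linear target. We assume that each of its transitions reads at most one letter. This is achieved by subdividing transitions with fresh states that lie in no target.

\begin{proposition}\label{prop:normal}
Let $C$ be monotone and sparse. Given a $C$-VASS $\cV$, one can compute in elementary time finitely many recurrence VASS whose languages have union $L(\cV)$.
\end{proposition}

This is shown in Section~\ref{sec:sparse}.

\paragraph{Step 2: Replaying Finite Runs}
The following example shows why recurrence VASS cannot be analysed through single cycles.

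\begin{example}\label{ex:aperiodic}
Consider a VASS that sets its two counters to $(1,0)$ and then has two loops. One reads $a$ and adds $(-1,2)$, the other reads $b$ and adds $(2,-1)$. The first target asks that the first counter be zero, and the second that the second counter be zero. The word $ab^2a^4b^8\cdots$ is accepted. No word $uv^\omega$ is accepted: the targets force $v$ to have effect zero on both counters, but every letter increases their sum.
\end{example}

Repeating a cycle leaves a surplus in the counters, and a surplus that is harmless for one target may block another. In Section~\ref{sec:replay}, we show that a run with enough rounds contains the means to convert one kind of surplus into the other.

\paragraph{Step 3: Witness Languages and Decidability}
We collect the labels of these finite runs, with their cut points marked, in \emph{witness languages}. Section~\ref{sec:decide} shows that they retain exactly the information needed for separability.

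\begin{theorem}\label{thm:transfer}
Given recurrence VASS $\cV_1$ and $\cV_2$, one can construct in polynomial time VASS with reachability languages $W_1$ and $W_2$ such that
\[ L(\cV_1)\sep L(\cV_2)\quad\text{if and only if}\quad W_1\sep W_2 . \]
From a separator of $W_1$ and $W_2$, one can compute a separator of $L(\cV_1)$ and $L(\cV_2)$ in primitive recursive time.
\end{theorem}

\paragraph{Step 4: Lower Bounds}
A monotone condition that is not sparse can supervise arbitrarily many zero tests, and a sparse one that is not clopen can supervise at least one. Section~\ref{sec:lower} derives the lower bounds from this. It also shows that separators of Ackermannian size are unavoidable.

\section{Sparse Conditions}\label{sec:sparse}

We prove Proposition~\ref{prop:normal}. The idea is that a sparse condition only asks for short factors of the trace, with unconstrained gaps between them.

\paragraph{Decomposing into patterns}
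Let $m\ge1$ and $\Box:=\bot^m$. A \emph{pattern} of modulus $m$ is a language
\[ \pi\ =\ u_1\Box^+\cdots u_r\Box^+\,(v_1\Box^+\cdots v_s\Box^+)^\omega , \]
where $r,s\ge1$ and the words $u_i,v_j\in\Gamma^*$ have lengths divisible by $m$. These words may be empty.

\begin{lemma}\label{lem:patterns}
Every monotone sparse condition is a finite union of languages $\up\pi$, where $\pi$ is a pattern.
\end{lemma}

\begin{proof}
Let $C$ be monotone and $N$-sparse, and let $g$ saturate $C$. Choose $m\ge1$ such that $g(\Box)$ is idempotent. Call a pattern of modulus $m$ \emph{small} if $r,s\le 2N+1$ and all $u_i,v_j$ have length at most $2Nm$. Let $C'$ be the union of the languages $\up\pi$ over all small patterns $\pi\subseteq C$. This union is finite, so $C'$ is regular, and $C'\subseteq C$ by monotonicity. To prove $C'=C$, it suffices to show that $C'$ contains all ultimately periodic words of $C$.

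Write such a word as $uv^\omega$, where $|u|$ and $|v|$ are divisible by $m$ and $|v|>Nm$. Take $u'\le u$ and $v'\le v$ as in the definition of sparseness, and cut them into blocks of length $m$. As $v'$ has more than $N$ blocks, one of them is $\Box$, say $v'=x\Box y$. Then
\[ u'(v')^\omega=(u'x\Box)(yx\Box)^\omega . \]
Both $u'x\Box$ and $yx\Box$ end in $\Box$ and have at most $2N$ blocks different from $\Box$. In both words, replace every maximal sequence of blocks $\Box$ by $\Box^+$. This yields a small pattern $\pi$ that contains $u'(v')^\omega$. Since $g(\Box)$ is idempotent, every word in $\pi$ has a factorization with images $g(u'x\Box),g(yx\Box),g(yx\Box),\dots$. Saturation gives $\pi\subseteq C$, and so $uv^\omega\in\up\pi\subseteq C'$.
\end{proof}

\paragraph{From patterns to targets}
It remains to express a single pattern by recurrence.

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
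By Lemma~\ref{lem:patterns}, we may assume $C=\up\pi$ for a pattern $\pi$ as above. Say that $\alpha\in\Gamma^\omega$ \emph{matches} $x\in\Gamma^*$ \emph{at time} $t$ if $m$ divides $t$, we have $t\ge|x|$, and $\alpha_{t-|x|}\cdots\alpha_{t-1}\ge x$. Then $\alpha\in\up\pi$ if and only if
\begin{enumerate}
\item[(a)] there are $t_1,\dots,t_r$ with $t_1=|u_1|$ and $t_{i+1}>t_i+|u_{i+1}|$ such that $\alpha$ matches each $u_i$ at time $t_i$, and
\item[(b)] $\alpha$ matches each $v_j$ at infinitely many times.
\end{enumerate}
Necessity is immediate. For sufficiency, continue the matches from~(a) with matches of $v_1,\dots,v_s,v_1,\dots$, each time leaving a non-empty gap. The gaps have lengths divisible by $m$, so each of them is above a word in $\Box^+$.

Let $\ell$ exceed the lengths of all $u_i$ and $v_j$. Extend the states of $\cV$ so that they store the number of steps modulo $m$ and the last $\ell$ transitions, or all transitions if there have been fewer. The preceding $\ell$ configurations can then be recovered from the current one by subtracting stored effects. Hence, for $|x|\le\ell$, there is a Presburger-definable set $H_x$ such that a run is in $H_x$ after $t$ steps if and only if its trace matches $x$ at time $t$. Now~(b) says that every $H_{v_j}$ is visited infinitely often.

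For~(a), the VASS guesses the times $t_1,\dots,t_r$ and checks their spacing in its finite control. It has $r$ additional copies of the counters. The $i$th copy is updated along with the original until time $t_i$ and is frozen afterwards. The state at time $t_i$ is stored as well. We add the target saying that all $r$ times have been guessed and that the $i$th frozen configuration lies in $H_{u_i}$ for every $i$. It is visited infinitely often if and only if the guesses satisfy~(a). A last target expresses that the state of $\cV$ is final.

Thus $L(\cV)$ is accepted by visiting each of finitely many targets infinitely often. A run visits a target infinitely often if and only if it does so for one of its linear components. We output one recurrence VASS for each way of choosing a component of every target.
\end{proof}

\section{Replaying Finite Runs}\label{sec:replay}

This section is only about vectors. Let $K\ge1$, $D\ge0$, and $n:=(2D+2)K$. We split $[1,n]$ into $2D+2$ \emph{rounds} of $K$ consecutive indices. Suppose $\bz_1,\dots,\bz_n\in\N^D$ satisfy
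\[ \Delta_j:=\bz_{j+K}-\bz_j\ \ge\ \bzero\qquad\text{for all } j\in[1,n-K]. \]
Think of $\bz_i$ as the counter values at the $i$th cut point of a run, where the state at that point depends only on $i\bmod K$. For $i\in[1,n]$ and a \emph{surplus} $\by\in\N^D$, put
\[ \langle i,\by\rangle\ :=\ (i\bmod K,\ \bz_i+\by)\ \in\ (\Z/K\Z)\times\N^D . \]
Each segment of the run can be executed with any surplus. We capture this by the \emph{moves}
\[ \langle i-1,\by\rangle\xrightarrow{\,i\,}\langle i,\by\rangle\qquad\text{for } i\in[2,n] \text{ and } \by\in\N^D . \]
Moves can be applied out of their original order, because one pair may have several names:
\begin{equation}\label{eq:jump}
\langle j+K,\by\rangle=\langle j,\by+\Delta_j\rangle .
\end{equation}
Read from left to right, this goes back one round and gains $\Delta_j$. Read from right to left, it skips a round and spends $\Delta_j$.

\begin{lemma}[Replay lemma]\label{lem:replay}
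For each $a\in[1,K]$, one can choose indices $s_a<t_a$ in $[1,n]$, both congruent to $a$ modulo $K$, such that the following holds. Some infinite sequence of moves from $\langle1,\bzero\rangle$ visits each of the $K$ sets
\[ \{\langle s_a,\ r\cdot(\bz_{t_a}-\bz_{s_a})\rangle\mid r\in\N\} \]
infinitely often.
\end{lemma}

\begin{proof}
\emph{Step I: Choosing the indices.}
For $h\in[0,D+1]$, let
\[ B_h:=[(D+1-h)K+1,\ (D+1+h)K] \]
consist of the $2h$ middle rounds. Let $U_h\subseteq\Q^D$ be the vector space spanned by the $\Delta_j$ with $j,j+K\in B_h$. The $D+1$ inclusions in $U_0\subseteq\dots\subseteq U_{D+1}$ cannot all be strict. Fix $h\le D$ with $U_h=U_{h+1}$. Call $j$ and $\Delta_j$ \emph{inner} if $j,j+K\in B_h$, and let $G$ be the subgroup of $\Z^D$ generated by the inner $\Delta_j$.

We take $s_a$ from the first round of $B_{h+1}$ and $t_a$ from its last round:
\[ s_a:=(D-h)K+a,\qquad t_a:=(D+1+h)K+a . \]
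Then $s_b<t_a$ for all $a,b\in[1,K]$, and $s_a<j<j+K<t_a$ for all inner $j$. The vector
\[ \bd_a:=\bz_{t_a}-\bz_{s_a}=\Delta_{s_a}+\Delta_{s_a+K}+\dots+\Delta_{t_a-K} \]
is non-negative and lies in $U_{h+1}=U_h$. Hence there is an $m\ge1$ with $m\bd_a\in G$ for all $a$. Note also that $\langle t_a,\by\rangle=\langle s_a,\by+\bd_a\rangle$ for all $\by\in\N^D$.

\emph{Step II: Gaining and spending inner vectors.}
On the way from $s_a$ to $t_a$, we may use~\eqref{eq:jump} in either direction, or not at all. For all $\by\in\N^D$ and all inner $j$, this gives
\begin{align}
\langle s_a,\by\rangle&\to^+\langle t_a,\by\rangle=\langle s_a,\by+\bd_a\rangle,\label{eq:plain}\\
\langle s_a,\by\rangle&\to^+\langle j+K,\by\rangle=\langle j,\by+\Delta_j\rangle\to^+\langle t_a,\by+\Delta_j\rangle=\langle s_a,\by+\Delta_j+\bd_a\rangle,\label{eq:gain}\\
\langle s_a,\by+\Delta_j\rangle&\to^+\langle j,\by+\Delta_j\rangle=\langle j+K,\by\rangle\to^+\langle t_a,\by\rangle=\langle s_a,\by+\bd_a\rangle.\label{eq:spend}
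\end{align}

\emph{Step III: Converting the surplus.}
We claim that for all $a,b\in[1,K]$ and $\by\in G\cap\N^D$, there is a multiple $r\in\N$ of $m$ with
\[ \langle s_b,\by\rangle\to^+\langle s_a,r\bd_a\rangle . \]
Since $\by\in G$, we have $\by+\by^-=\by^+$, where $\by^-$ and $\by^+$ are sums of inner vectors, with repetitions allowed. First move from $\langle s_b,\by\rangle$ to $\langle t_a,\by\rangle=\langle s_a,\by+\bd_a\rangle$. Next apply~\eqref{eq:gain} once for each summand of $\by^-$. This leads to $\langle s_a,\by^++r'\bd_a\rangle$ for some $r'\in\N$. Then apply~\eqref{eq:spend} once for each summand of $\by^+$. Each application is possible, because the remaining summands and $\bd_a$ are non-negative. This leads to $\langle s_a,r''\bd_a\rangle$ for some $r''\in\N$. Finally, apply~\eqref{eq:plain} until the coefficient is divisible by $m$. This proves the claim.

The new surplus $r\bd_a$ again lies in $G\cap\N^D$. We can therefore begin with $\langle1,\bzero\rangle\to^*\langle s_1,\bzero\rangle$ and apply the claim forever, for $a=1,\dots,K,1,\dots,K,\dots$.
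\end{proof}

\section{Deciding Regular Separability}\label{sec:decide}

We prove Theorem~\ref{thm:transfer}. Let $\cV_1$ and $\cV_2$ be recurrence VASS over $\Sigma$, with dimensions $d_1,d_2$ and with $k_1,k_2$ targets. Put
\[ K:=k_1+k_2,\qquad D:=d_1+d_2,\qquad n:=(2D+2)K . \]
Name the targets of $\cV_1$ as $S^1_1,\dots,S^1_{k_1}$ and those of $\cV_2$ as $S^2_{k_1+1},\dots,S^2_K$. For the remaining pairs of $e\in\{1,2\}$ and $a\in[1,K]$, let $S^e_a$ be the set of all configurations of $\cV_e$. These \emph{trivial} targets are linear, with the unit vectors as periods, and they do not change the languages. Let $P^e_a$ be the periods of $S^e_a$. Lower indices of targets and periods are read modulo $K$.

\begin{definition}
A \emph{witness} of $\cV_e$ is a finite run
\[ c_0\xrightarrow{v_1}c_1\xrightarrow{v_2}\cdots\xrightarrow{v_n}c_n \]
from the initial configuration $c_0$, cut into $n$ segments with labels $v_i\in\Sigma^+$, such that
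\[ c_i\in S^e_i\ \text{ for } i\in[1,n]\qquad\text{and}\qquad c_{i+K}\in c_i+(P^e_i)^*\ \text{ for } i\in[1,n-K]. \]
The \emph{witness language} $W_e$ consists of the words $v_1\#v_2\#\cdots\#v_n$ of all witnesses of $\cV_e$, where $\#$ is a fresh letter.
\end{definition}

\begin{lemma}\label{lem:witness-vass}
One can construct in polynomial time a VASS with reachability language $W_e$.
\end{lemma}

\begin{proof}
The VASS has $n$ copies of the counters of $\cV_e$ and $n$ further counters. It simulates $\cV_e$ in $n$ phases and reads $\#$ between them. Phase $i$ has to read at least one letter, and it applies the simulated transitions to the copies $i,\dots,n$. Thus copy $i$ ends up holding the counter values $\bx_i$ of $c_i$. At the end of phase $i$, the VASS checks that the current state is allowed by $S^e_i$, and writes the number of this state into the $i$th further counter.

It remains to check two things for every $a\in[1,K]$. First, the state numbers with indices $a,a+K,\dots$ have to be equal. Second, $(\bx_a,\bx_{a+K},\dots)$ has to be the sum of $(\bb,\dots,\bb)$, where $\bb$ is the base of $S^e_a$, and of vectors $(\bzero,\dots,\bzero,\bp,\dots,\bp)$ with $\bp\in P^e_a$ and any number of leading zero blocks. Together, these requirements define a linear set with polynomially many periods. Reading $\varepsilon$, the VASS subtracts its base and any number of its periods, and accepts with all counters zero.
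\end{proof}

\paragraph{From infinite to finite words}
Here we apply the replay lemma to both VASS at once.

\begin{lemma}\label{lem:down}
If $L(\cV_1)\sep L(\cV_2)$, then $W_1\sep W_2$.
\end{lemma}

\begin{proof}
Let $R$ be a regular separator of $L(\cV_1)$ and $L(\cV_2)$, and let $g$ saturate $R$. The \emph{type} of a word $v_1\#\cdots\#v_n$ with $v_i\in\Sigma^+$ is $(g(v_1),\dots,g(v_n))$. There are finitely many types, and the words of each type form a regular language. So it suffices to show that no type occurs in both $W_1$ and $W_2$.

Suppose otherwise. Then each $\cV_e$ has a witness, with labels $v^e_i$ and configurations $c^e_i=(q^e_i,\bx^e_i)$, such that $g(v^1_i)=g(v^2_i)$ for all $i$. The vectors $\bz_i:=(\bx^1_i,\bx^2_i)\in\N^D$ satisfy $\bz_{j+K}\ge\bz_j$. Take the indices $s_a,t_a$ and the infinite sequence of moves from Lemma~\ref{lem:replay}, and let $i_1,i_2,\dots$ be the labels of these moves.

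For $i\in[1,n]$, the state $q^e_i$ depends only on $i\bmod K$. Hence the pair $\langle i,(\by^1,\by^2)\rangle$ determines the configuration $c^e_i+\by^e$ of $\cV_e$, independently of the name chosen for the pair. A move with label $i$ is realized in $\cV_e$ by the $i$th segment of the witness, shifted by $\by^e$. The first segment leads to $c^e_1$, which corresponds to $\langle1,\bzero\rangle$. We obtain a run of $\cV_e$ from the initial configuration with the infinite label
\[ w_e:=v^e_1\,v^e_{i_1}\,v^e_{i_2}\cdots . \]
For each $a$, this run infinitely often visits a configuration $c^e_{s_a}+r\cdot(\bx^e_{t_a}-\bx^e_{s_a})$ with $r\in\N$. Such a configuration lies in $S^e_a$, because $c^e_{s_a}\in S^e_a$ and $\bx^e_{t_a}-\bx^e_{s_a}\in(P^e_a)^*$. So $w_e\in L(\cV_e)$, which means $w_1\in R$ and $w_2\notin R$. But corresponding factors of $w_1$ and $w_2$ have the same image under $g$. This contradicts saturation.
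\end{proof}

\paragraph{From finite to infinite words}
For the converse, we describe a separator in MSO. A \emph{schedule} is an infinite set $X=\{p_1<p_2<\cdots\}$ of positive integers. Its \emph{rounds} are the tuples $(p_{jK+1},\dots,p_{jK+K})$ for $j\in\N$, and its \emph{$a$-entries} are the numbers $p_{jK+a}$. A \emph{subschedule} is obtained by keeping infinitely many rounds and deleting the others. For $w\in\Sigma^\omega$, let
\[ w[X]:=v_1\#\cdots\#v_n, \]
where $v_1\cdots v_i$ is the prefix of $w$ of length $p_i$.

Let $\rho$ be an accepting run of $\cV_e$. We write $M_a(\rho)$ for the set of all $p\in\N$ such that $\rho$ visits $S^e_a$ at a moment when it has read exactly $p$ letters. This set is infinite, since $\rho$ visits $S^e_a$ infinitely often and has an infinite label. If $S^e_a$ is trivial, then $M_a(\rho)=\N$, since each transition reads at most one letter.

\begin{lemma}\label{lem:schedule}
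Let $\rho$ be an accepting run of $\cV_e$ with label $w$. Let $X$ be a schedule whose $a$-entries lie in $M_a(\rho)$ for all $a\in[1,K]$. Then $X$ has a subschedule $Y$ such that $w[Z]\in W_e$ for every subschedule $Z$ of $Y$.
\end{lemma}

\begin{proof}
For each $a$-entry of $X$, fix a corresponding visit of $\rho$ to $S^e_a$. Write its counter values as the base of $S^e_a$ plus a combination of the periods with coefficients in $\N$. This assigns to each round a tuple of $K$ states and a coefficient vector of fixed dimension. By the pigeonhole principle and Dickson's lemma, there is a subschedule $Y$ along which the tuples of states are constant and the coefficient vectors are non-decreasing. Every subschedule $Z$ of $Y$ inherits this property. The entries of $Z$ are positive and strictly increasing, so the chosen visits occur in this order in $\rho$ and cut it into segments with non-empty labels. The first $n$ segments form a witness with word $w[Z]$.
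\end{proof}

\begin{lemma}\label{lem:up}
From a regular separator $R'$ of $W_1$ and $W_2$, one can compute a regular separator of $L(\cV_1)$ and $L(\cV_2)$ in primitive recursive time.
\end{lemma}

\begin{proof}
Let $R$ be the set of all $w\in\Sigma^\omega$ with the following property:
\begin{quote}
There are infinite sets $M_1,\dots,M_{k_1}\subseteq\N$ such that every schedule whose $a$-entries lie in $M_a$ for all $a\le k_1$ has a subschedule $Z$ with $w[Z]\in R'$.
\end{quote}
Rounds and entries are definable in MSO by counting modulo $K$. The statement $w[Z]\in R'$ is definable by guessing a run of an automaton for $R'$. Hence $R$ is regular, and an automaton for it is computable in primitive recursive time.

Let $w\in L(\cV_1)$, with accepting run $\rho$. Choose $M_a:=M_a(\rho)$ for $a\le k_1$. Since $M_a(\rho)=\N$ for $a>k_1$, Lemma~\ref{lem:schedule} applies to every schedule considered in the definition of $R$. It yields a subschedule $Z$ with $w[Z]\in W_1\subseteq R'$. Thus $w\in R$.

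Now suppose that $w\in R$, by virtue of $M_1,\dots,M_{k_1}$, and that $w$ has an accepting run $\rho$ in $\cV_2$. There is a schedule whose $a$-entries lie in $M_a$ for $a\le k_1$ and in $M_a(\rho)$ for $a>k_1$, because all these sets are infinite. Since $M_a(\rho)=\N$ for $a\le k_1$, Lemma~\ref{lem:schedule} yields a subschedule $Y$ all of whose subschedules $Z$ satisfy $w[Z]\in W_2$. For $a\le k_1$, the $a$-entries of $Y$ still lie in $M_a$. So one of these $Z$ satisfies $w[Z]\in R'$, which contradicts $R'\cap W_2=\emptyset$.
\end{proof}

Lemmas~\ref{lem:witness-vass}, \ref{lem:down}, and~\ref{lem:up} prove Theorem~\ref{thm:transfer}.

\paragraph{The decision procedure}
Let $C$ be monotone and sparse. By Proposition~\ref{prop:normal}, we can write the languages of two given $C$-VASS as finite unions $\bigcup_iL_i$ and $\bigcup_jL'_j$ of languages of recurrence VASS. The unions are separable if and only if $L_i\sep L'_j$ for all $i,j$. Indeed, a separator of the unions separates every pair, and separators $R_{ij}$ of the pairs yield the separator $\bigcup_i\bigcap_jR_{ij}$. Each pair is handled by Theorems~\ref{thm:transfer} and~\ref{thm:km}. Apart from the calls to Theorem~\ref{thm:km}, all steps are primitive recursive. This proves the upper bound in Theorem~\ref{thm:main}(ii) and the claim on computing separators.

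For Corollary~\ref{cor:fair}, split the given targets into linear components and proceed in the same way. For weak fairness, store the last transition in the state. Then, for each transition $t$ of the original VASS, the statement ``$t$ has just been taken or is disabled'' defines a target.

\section{Lower Bounds and Clopen Conditions}\label{sec:lower}

We now prove the remaining parts of Theorem~\ref{thm:main}. In the reductions to emptiness, all transitions read the same letter. We specify the targets by saying which letter of $\Gamma$ each configuration \emph{shows} in the trace. A path of states \emph{spells} a word over $\Gamma$ if its states show the letters of this word, whatever the counter values, and its transitions leave the counters unchanged.

\paragraph{Conditions that are not sparse}
We first find a repeatable factor of the trace of which no inner copy may be erased.

\begin{lemma}\label{lem:test}
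Given a condition $C$, one can compute an $N\in\N$ such that the following holds. If $C$ is not $N$-sparse, then there are $u,s,t\in\Gamma^*$, $x\in\Gamma^+$, and an ultimately periodic $z\in\Gamma^\omega$ such that, with $y:=\bot^{|x|}$,
\begin{enumerate}
\item[(A)] $sx^+z\subseteq C$ and $sx^+yx^+z\cap C=\emptyset$, or
\item[(B)] $u(sx^+t)^\omega\subseteq C$ and $u(sx^+yx^+t)^\omega\cap C=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon\Gamma^*\to M$ saturate $C$. By Ramsey's theorem, we can compute an $N$ such that every $M$-colouring of the pairs from a set of more than $N$ elements has a monochromatic subset of size four. In a word of weight greater than $N$, consider the cut points directly before the letters other than $\bot$. Colour each pair of cut points by the image of the factor between them. We obtain a factorization $sx'xx''t$ in which $g(x')=g(x)=g(x'')$ is idempotent and $x$ has positive weight.

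Suppose $C$ is not $N$-sparse, and take a pair of words that violates the definition. Below this pair, choose a minimal pair $(u,v)$ with $uv^\omega\in C$. Then $u$ or $v$ has weight greater than $N$.

If $v$ does, factorize it as $v=sx'xx''t$. By minimality, $u(sx'yx''t)^\omega\notin C$. All words in $sx^+t$ have image $g(v)$, and all words in $sx^+yx^+t$ have image $g(sx'yx''t)$. Saturation gives~(B). If $u$ does, factorize it as $u=sx'xx''t$. The same reasoning gives~(A) with $z:=tv^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take the words from Lemma~\ref{lem:test}. It is undecidable whether a two-counter machine $\mathcal M$ halts when started with zero counters~\cite{Minsky67}. We view $\mathcal M$ as a graph of increments, decrements, zero tests, and idle instructions. A \emph{pass} is a path from its start to its end. We may assume that $\mathcal M$ empties its counters before halting. We may also assume that every pass begins with an idle instruction that occurs nowhere else, continues with zero tests of both counters, and ends with an idle instruction.

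We simulate $\mathcal M$ by a two-dimensional VASS. Each instruction becomes a path of $|x|$ states that spells $x$, and its counter update is performed on leaving the last of these states. Zero tests are not enforced. Instead, the states of a zero test show $\bot$ whenever the tested counter is positive. So each instruction contributes $x$ to the trace, except that a wrong zero test contributes $y$.

In case~(A), the VASS spells $s$, performs one pass, and then spells $z$ along a lasso of states, which are the only final ones. In case~(B), it spells $u$ and then repeats the following forever: spell $s$, perform a pass, spell $t$. Here the only final state is the first state of the pass.

If $\mathcal M$ halts, let every pass follow the halting computation. The trace then lies in $sx^+z$ or in $u(sx^+t)^\omega$, respectively, and the run is accepting.

If $\mathcal M$ does not halt, every completed pass contains a wrong zero test. Otherwise it would start with zero counters and be a halting computation. The trace of each completed pass is therefore below a word in $x^+yx^+$. So every run that visits final states infinitely often has a trace below a word in $sx^+yx^+z$ or in $u(sx^+yx^+t)^\omega$, respectively. That word is not in $C$, and by monotonicity neither is the trace. Hence the language is empty.
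\end{proof}

This has two further consequences. First, a fixed Boolean combination of $\GF1,\dots,\GF k$ has a decidable separability problem if and only if it is monotone as a Boolean function. Indeed, monotone combinations are sparse. Any other combination turns into $\neg\GF a$ for some $a$ when the remaining targets are suitably chosen to be empty or full. This is the condition $\mathsf{FG}$ on the complement of $S_a$, which is not sparse.

Second, sparseness of a given monotone $C$ is decidable. The proof above only uses that $C$ is not $N$-sparse for the $N$ of Lemma~\ref{lem:test}. A sparse $C$ has a decidable emptiness problem, so it is $N$-sparse for this $N$. It then equals the language $C'$ in the proof of Lemma~\ref{lem:patterns}. Conversely, if $C=C'$, then our decision procedure applies, and $C$ is sparse by Theorem~\ref{thm:main}(iii). It thus suffices to test $C=C'$.

\paragraph{Sparse conditions that are not clopen}
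We prove the lower bound in Theorem~\ref{thm:main}(ii). By Lemma~\ref{lem:patterns}, $C$ is a finite union of languages $\up\pi$. Suppose that $u_1\bot^\omega\in C$ for the first word $u_1$ of each of these patterns. Then $C$ is the union of the sets $(\up\{u_1\})\Gamma^\omega$ and hence clopen, which we have excluded. So some pattern $\pi$ has $u_1\bot^\omega\notin C$. On the other hand, $u_1\bot^j\top^\omega\in\up\pi\subseteq C$ for all $j\in\N$, as the first gap of $\pi$ can be made longer than $j$.

Deciding whether a VASS has a run from $(p,\bzero)$ to $(q,\bzero)$ is Ackermann-hard~\cite{CO21,Leroux21}. Given an instance, we build a $C$-VASS that spells $u_1$ and then simulates the instance from $p$ while showing $\bot$. From $q$, it may move to its only final state, where it loops without changing the counters. This state shows $\top$ if all counters are zero, and $\bot$ otherwise. The language is non-empty if and only if $(q,\bzero)$ is reachable. As $\mathbf F_\omega$ is closed under complement, separability is Ackermann-hard.

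\paragraph{Clopen conditions}
We prove Theorem~\ref{thm:main}(i). Let $C=U\Gamma^\omega$ with $U\subseteq\Gamma^\ell$. Since $\ell$ is fixed, a $C$-VASS has polynomially many initial runs of $\ell$ steps, and their traces can be computed in polynomial space. Unfold these runs into the finite control and discard those whose trace does not begin with a word of $U$. This gives a B\"uchi VASS of polynomial size with the same language. Conversely, $\top^\omega\in C$, because $C$ is non-empty and monotone. So every B\"uchi VASS is a $C$-VASS in which all targets are full. The claim now follows from the $\EXPSPACE$-completeness of regular separability for B\"uchi VASS~\cite{BKMZ24}. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{The size of separators}
The Ackermannian bound for computing separators cannot be lowered to a primitive recursive one, even in case~(i). To see this, we combine the inseparable example of~\cite{BMZ23} with the nets of Mayr and Meyer~\cite{MM81}. The \emph{balance} of a word over $\{a,\bar a\}$ is its number of letters $a$ minus its number of letters $\bar a$. Let $D_1$ be the B\"uchi VASS language of all infinite words without a prefix of negative balance.

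\begin{proposition}
There are B\"uchi VASS $\cV_n$ of size polynomial in $n$ with $L(\cV_n)\sep D_1$ such that every B\"uchi automaton for a separator, reading one letter per transition, has more than $\mathrm{Ack}(n)$ states.
\end{proposition}

\begin{proof}
By~\cite{MM81}, there is a VASS of size polynomial in $n$ with finitely many reachable configurations in which the maximal value $B$ of the first counter is at least $\mathrm{Ack}(n)$. The VASS $\cV_n$ simulates it while reading $\varepsilon$, and may move to a new state $p$ at any time. At $p$, one loop reads $a$ and decrements the first counter, and another reads $\bar a$ and increments it. A third cycle at $p$ visits the only final state, reads $\bar a$, and has no effect on the counters.

After $j$ traversals of the third cycle, the balance is at most $B-j$. So in every accepted word, the balance becomes negative without having exceeded $B$. This is a regular property that no word of $D_1$ has, which shows $L(\cV_n)\sep D_1$.

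Moreover, $\cV_n$ accepts $(a^B\bar a^{B+1})^\omega$. An accepting run on this word in an automaton with at most $B$ states contains a cycle within each block $a^B$. Repeating each of these cycles once yields an accepted word of $D_1$. So the automaton does not define a separator.
\end{proof}

\paragraph{Conditions that are not monotone}
An arbitrary condition $C$ becomes monotone once the complements of the targets are added as further targets. If the result is sparse, our procedure decides separability for $C$-VASS. Undecidability does not carry back in the same way, because the new condition also admits targets that are not complementary. We therefore leave the classification of all non-monotone conditions open. A concrete case is the requirement that the first visit to $S_2$ be preceded by an even number of visits to $S_1$.

\end{document}
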